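\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Heine--Stieltjes theorem for hyperbolicity preservers]
{The Heine--Stieltjes theorem for hyperbolicity preservers of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved a Heine--Stieltjes theorem for non-degenerate differential operators of finite order that preserve real-rootedness, and raised the problem of extending it to other preservers. We determine when the theorem holds for a preserver $T$ of infinite rank, degenerate or not, and of finite or infinite order. Let $\lambda_k$ be the leading coefficient of $T(z^k)$. Assume that the Fuchs index is positive and that Br\"and\'en's condition on common zeros holds. Then the solutions of $T(f)=vf$ with $\deg f=n$ are real-rooted and in bijection with the zero patterns if and only if $\lambda_{n-1}/\lambda_n<1$ and $\lambda_{n-2}/\lambda_n<1$. We also describe the solutions for all degenerate preservers of finite order, and we determine exactly which zero patterns are forced by a given sequence of leading coefficients.
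\end{abstract}
\maketitle

\section{Introduction and Main Results}
The work of Heine and Stieltjes on the Lam\'e equation leads to the following question.

\begin{problem}\label{prob}
Given a linear operator $T:\RR[z]\to\RR[z]$, extended linearly to $\CC[z]$, and an integer $n\geq 1$, find the pairs $(v,f)$ of complex polynomials such that $f$ is monic of degree $n$ and $T(f)=vf$.
\end{problem}

We call such a pair a \emph{solution} of degree $n$. Here $v$ is the \emph{Van Vleck polynomial} and $f$ is the \emph{Stieltjes polynomial}. The classical Heine--Stieltjes theorem \cite[\S 6.8]{Szego} concerns $T=Q_2D^2+Q_1D$, where $D=d/dz$, the zeros of $Q_2$ are real and simple, and $Q_1/Q_2$ vanishes at infinity and has positive residues. It says that all solutions have only real zeros, and that they are classified by the position of these zeros.

A nonzero real polynomial is \emph{hyperbolic} if it has no non-real zeros. A \emph{hyperbolicity preserver} is a linear operator that sends each hyperbolic polynomial to a hyperbolic polynomial or to $0$. Every linear operator on $\RR[z]$ has a unique expansion
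$$
T=\sum_{k\geq0}Q_k(z)D^k,\qquad Q_k\in\RR[z],
$$
and its \emph{Fuchs index} is $r=\sup_k(\deg Q_k-k)$. An operator of finite order $K$ is \emph{non-degenerate} if $\deg Q_K=K+r$.

Let $v$ and $f$ be hyperbolic of degrees $r$ and $n$, with $f$ monic. Put $N=n+r$, and let $y_1\leq\cdots\leq y_N$ be the zeros of $vf$. An $n$-element subset $B$ of $[N]=\{1,\ldots,N\}$ is a \emph{zero pattern} of $(v,f)$ if $f=\prod_{j\in B}(z-y_j)$. If $a_\theta$ and $b_\theta$ are the multiplicities of $\theta$ as a zero of $v$ and of $f$, then $(v,f)$ has exactly
\begin{equation}\label{numpat}
\prod_\theta\binom{a_\theta+b_\theta}{b_\theta}
\end{equation}
zero patterns. We say that a solution is hyperbolic if $v$ and $f$ are, and that $B$ \emph{occurs} if it is a pattern of some hyperbolic solution. The following is the core of \cite[Theorem 1.3]{Br}, which settled a conjecture of Shapiro \cite{Sh}.

\begin{theorem}[Br\"and\'en]\label{branden}
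Let $T$ be a non-degenerate hyperbolicity preserver of finite positive order with Fuchs index $r\geq0$, and suppose that $Q_0,\ldots,Q_n$ have no common real zero. Then every solution of degree $n$ is hyperbolic, with $v$ and $f$ co-prime, and each of the $\binom{n+r}{r}$ zero patterns belongs to exactly one solution.
\end{theorem}

In the last section of \cite{Br} Br\"and\'en proposes to extend the theorem to preservers that are not of finite order, and identifies uniqueness as the obstacle. We remove both finite order and non-degeneracy, and replace them by a condition that is necessary and sufficient.

Let $\lambda_k$ be the coefficient of $z^{k+r}$ in $T(z^k)$, and put $\lambda_k=0$ for $k<0$. If $T$ is a hyperbolicity preserver of infinite rank, then $r$ is finite, and $\lambda_k\neq0$ whenever $T(z^k)\neq0$; see Lemma~\ref{infrank}. If $r<0$ there are no solutions with $v\neq0$. Our main result is the following.

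\begin{theorem}\label{main}
Let $T$ be a hyperbolicity preserver of infinite rank with Fuchs index $r\geq1$, and suppose that $Q_0,\ldots,Q_n$ have no common real zero. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_{n-1}/\lambda_n<1$ and $\lambda_{n-2}/\lambda_n<1$;
\item[(b)] every solution of degree $n$ is hyperbolic, and each zero pattern belongs to exactly one solution;
\item[(c)] there are finitely many solutions of degree $n$, and every zero pattern occurs.
\end{enumerate}
If these conditions hold, then there are exactly $\binom{n+r}{r}$ solutions of degree $n$. In each of them $v$ determines $f$, the polynomials $v$ and $f$ are co-prime, and $v$ has simple zeros. If in addition $\lambda_n\lambda_{n+1}>0$ and the $Q_k$ with $k\geq1$ have no common real zero, then $f$ has simple zeros.

For $r=0$, condition {\rm(a)} still implies all the other statements.
\end{theorem}

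The operators in Theorem~\ref{branden} satisfy (a), by Lemma~\ref{infrank}(4). For $T(f)=z^rf(z/2)$ condition (b) holds and (a) fails. Hence neither $r\geq1$ nor the condition on common zeros can be dropped from the implication (b)$\Rightarrow$(a).

The implication (a)$\Rightarrow$(b) needs much less. For $n\geq1$ and $r\geq0$, say that $T$ is of \emph{type $(n,r)$} if
\begin{itemize}
\item $\deg T(z^k)\leq k+r$ for $0\leq k\leq n$, with equality for $k=n$, and
\item $T(f)$ is hyperbolic for every hyperbolic $f$ of degree $n$.
\end{itemize}
This involves only the action of $T$ on $\RR_n[z]$, the polynomials of degree at most $n$. For such an operator we define $\lambda_k$ as above, put
$$
\mu_j=\lambda_{n-j}/\lambda_n\qquad(j\geq1),
$$
and consider only solutions of degree $n$. The condition $f\mid T(f)$ is a system of $n$ equations in the $n$ free coefficients of $f$, obtained by setting the remainder equal to zero. The \emph{multiplicity} of an isolated solution is its intersection multiplicity in this system.

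\begin{theorem}\label{dominant}
Let $T$ be of type $(n,r)$ with $\mu_1<1$ and $\mu_2<1$. Then
\begin{enumerate}
\item every solution is hyperbolic, each zero pattern belongs to exactly one solution, and $v$ determines $f$;
\item the multiplicity of a solution is the number \eqref{numpat} of its zero patterns;
\item if $I$ is a compact interval such that $T(g)$ has all its zeros in $I$ whenever $g$ is of degree $n$ and has all its zeros in $I$, then the zeros of all solutions lie in $I$;
\item if $|\mu_1|<1$, the solution $(v,f)$ with pattern $B$ can be found by iteration. Start from any monic hyperbolic $f_0$ of degree $n$, and factor $T(f_i)=v_{i+1}f_{i+1}$ with pattern $B$. Then the $\ell^1$-distance between the ordered zeros of $f_i$ and those of $f$ is $O(|\mu_1|^i)$.
\end{enumerate}
\end{theorem}

Part (4) should be compared with \cite[Theorem 1.5]{Br}, where convergence is proved for one starting point and without a rate.

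A preserver of finite order can fail (a) only when the sequence $\lambda_k$ is constant. This case has a Heine--Stieltjes theorem of its own, with fewer patterns. We read $\binom mn$ as $0$ when $m<n$.

\begin{theorem}\label{constant}
Let $T$ be of type $(n,r)$ with $\lambda_0=\cdots=\lambda_n=1$, and suppose that $T$ does not act on $\RR_n[z]$ as multiplication by $Q_0$. Let $\alpha$ be the coefficient of $z^r$ in $Q_1$. Then every solution is hyperbolic, and a pattern $B$ occurs if and only if
$$
1\notin B\quad(\text{for }\alpha>0),\qquad N\notin B\quad(\text{for }\alpha<0),\qquad 1,N\notin B\quad(\text{for }\alpha=0).
$$
Each of these patterns belongs to exactly one solution, and the multiplicity of a solution is the number of its patterns.
\end{theorem}

Together these results cover all preservers of finite order.

\begin{corollary}\label{finite}
Let $T$ be a hyperbolicity preserver of finite order with Fuchs index $r\geq0$. Suppose that $T$ does not act on $\RR_n[z]$ as multiplication by $Q_0$. Then all solutions of degree $n$ are hyperbolic, and no two share a zero pattern. Counted with multiplicity, their number is
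$$
\begin{cases}
\binom{n+r}{n}&\text{if }\deg Q_k=k+r\text{ for some }k\geq1,\\[2pt]
\binom{n+r-1}{n}&\text{if there is no such $k$ and }\deg Q_1=r,\\[2pt]
\binom{n+r-2}{n}&\text{otherwise.}
\end{cases}
$$
If $Q_0,\ldots,Q_n$ have no common real zero, then all multiplicities are one.
\end{corollary}

Our last theorem says what survives with no assumption on the leading coefficients. Define
$$
\nu(B)=|B\cap\{1\}|+|B\cap\{N\}|\in\{0,1,2\},
$$
the number of extreme zeros of $vf$ that $B$ assigns to $f$.

\begin{theorem}\label{forced}
Let $T$ be of type $(n,r)$. The pattern $B$ occurs in each of the following cases:
\begin{enumerate}
\item $\nu(B)=0$;
\item $\nu(B)=1$ and $\mu_1<1$;
\item $\nu(B)=2$, $\mu_2<1$ and $\mu_1\neq1$.
\end{enumerate}
In every other case there is an operator of type $(n,r)$ with the same $\lambda_0,\ldots,\lambda_n$ for which $B$ does not occur. If $T$ is a hyperbolicity preserver of infinite rank, this operator can be chosen to be one too.
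\end{theorem}

\begin{example}
Let $P$ be monic and hyperbolic of degree $r\geq1$, let $q\neq0$ be real, and let
$$
T(f)=e^{-D^2}\big(P(z)f(qz)\big).
$$
This is a preserver of infinite order with $\lambda_k=q^k$. The polynomial $H=T(1)$ has simple zeros (see the proof of Proposition~\ref{multiple}), so it has no zero in common with $T(z)=q(zH-2H')$. For $n\geq2$, the Heine--Stieltjes conclusion (b) therefore holds precisely when $|q|>1$. For $q=1$ we have $Q_1=-2H'$, and there are exactly $\binom{n+r-2}{n}$ solutions, all hyperbolic. For every $q$ there are at least this many hyperbolic solutions.
\end{example}

As in \cite{Br}, we view the solutions with a given pattern as the fixed points of a map on vectors of zeros. Uniqueness is obtained there from an upper bound of Shapiro \cite{Sh} for non-degenerate operators. Here we show that the multiplicity of a solution is at least the number of its patterns, which makes B\'ezout's theorem effective even when zeros collide (Section~\ref{sec:count}). We then compute the Brouwer degree of each pattern (Section~\ref{sec:degree}). It depends only on $\nu(B)$, $\mu_1$ and $\mu_2$, and it gives both existence and the necessity of (a).

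\section{Properties of Hyperbolicity Preservers}
For $x\in\CC^n$ let $f_x=\prod_{i=1}^n(z-x_i)$, and let $e_j(x)$ be the $j$th elementary symmetric function. Vectors in $\RR^n$ are ordered coordinatewise, $\one=(1,\ldots,1)$, and $(k)_j=k(k-1)\cdots(k-j+1)$. If $T$ is of type $(n,r)$ and $x\in\RR^n$, we write
$$
y(x)=(y_1(x)\leq\cdots\leq y_N(x))
$$
for the zeros of $T(f_x)$. When $n$ is fixed we may, and usually do, rescale $T$ so that $\lambda_n=1$.

The first lemma is a standard fact on hyperbolic polynomials, see \cite{ABG}. We include a proof of the form that we need.

\begin{lemma}\label{order}
Let $P(s,u)$ be a real polynomial in $s$ and $u=(u_1,\ldots,u_m)$ such that $P(\cdot,u)$ is hyperbolic or zero for every real $u$. Let $u^0$ be real. If $P(\cdot,u^0)\not\equiv0$ has a zero of multiplicity $d$ at $s^0$, then $P$ vanishes to order $d$ at $(s^0,u^0)$.
\end{lemma}
\begin{proof}
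We may assume that $(s^0,u^0)=0$ and, after restricting $u$ to a generic line, that $m=1$. Write $P=\sum c_{ij}s^iu^j$, normalized so that $c_{d0}=1$. If the claim fails, then
$$
\kappa=\min\{j/(d-i): i<d,\ c_{ij}\neq0\}
$$
lies in $(0,1)$. As $\eps\downarrow0$, the polynomials $\eps^{-\kappa d}P(\eps^\kappa s,\pm\eps)$ tend to
$$
p_\pm(s)=s^d+\sum_{i<d,\ j=\kappa(d-i)}(\pm1)^jc_{ij}s^i\neq s^d,
$$
and $p_\pm$ is hyperbolic by Hurwitz' theorem. The coefficient of $s^{d-1}$ vanishes. The coefficient of $s^{d-2}$ can only come from $j=1$, so it is nonnegative for one choice of sign. For that choice the squares of the zeros have a nonpositive sum. Then $p_\pm=s^d$, a contradiction.
\end{proof}

Monotonicity of the zeros is already used in \cite{Br}. The passage from monotonicity to the $\ell^1$ estimate below is the principle of Crandall and Tartar \cite{CT}.

\begin{lemma}\label{monotone}
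Let $T$ be of type $(n,r)$.
\begin{enumerate}
\item Each $y_j(x)$ is weakly increasing in each $x_i$ if $\mu_1\geq0$, and weakly decreasing if $\mu_1\leq0$.
\item $\|y(x)-y(x')\|_1\leq|\mu_1|\,\|x-x'\|_1$.
\item Changing one coordinate of $x$ changes the number of positive zeros of $T(f_x)$ by at most one. The same holds for negative zeros.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix all coordinates except $x_i=s$. Then $T(f_x)=P-sQ$, where $P$ is monic of degree $N$ and $Q=\mu_1z^{N-1}+\cdots$. We may assume that $Q\neq0$. Since $P-sQ$ is hyperbolic for all real $s$, the function $P/Q$ takes no real value in the upper half-plane. It therefore has no pole there, and its imaginary part has constant sign. Its behaviour at infinity then forces $\mu_1\neq0$, and
\begin{equation}\label{pick}
\mu_1\frac{P}{Q}=z+c-\sum_j\frac{c_j}{z-p_j},\qquad c,p_j\in\RR,\quad c_j>0.
\end{equation}
So the zeros of $P-sQ$ are the zeros of $\gcd(P,Q)$, together with one zero in each component of $\RR\setminus\{p_j\}_j$, and the latter increase with $\mu_1s$. This gives (1) and (3). The zeros all move in the same direction, and their sum is $\mu_1s$ plus a constant. Thus (2) holds, with equality, when $x$ and $x'$ differ in one coordinate. The triangle inequality gives the general case.
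\end{proof}

Following \cite{Br,BBmaj}, we extract the leading part of $T$ by scaling. Put
$$
T_\eps=\sum_k\eps^{k+r}Q_k(z/\eps)D^k .
$$
On $\RR_n[z]$ this is a polynomial in $\eps$, and $T_0(z^k)=\lambda_kz^{k+r}$. For real $\eps\neq0$ the zeros of $T_\eps(f_x)$ are $\eps y_j(x/\eps)$. Hence $T_\eps$ is of type $(n,r)$ for all real $\eps$, including $\eps=0$. We have
\begin{equation}\label{Tzero}
T_0(f_x)=z^N+\sum_{j=1}^n(-1)^j\mu_je_j(x)z^{N-j},
\end{equation}
and we write $y^0(x)$ for the ordered zeros of this polynomial.

\begin{lemma}\label{leading}
Let $T$ be of type $(n,r)$.
\begin{enumerate}
\item There is a $t\in\RR^n$ with $t\geq0$ or $t\leq0$ such that $\binom nj\mu_j=e_j(t)$ for $1\leq j\leq n$. Conversely, every such $t$ defines by \eqref{Tzero} an operator of type $(n,r)$.
\item $0\leq\mu_2\leq\mu_1^2$. If $\mu_2<1$, then $|\mu_j|<1$ for all $j\geq2$.
\end{enumerate}
\end{lemma}
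\begin{proof}
Define $t$ by $T_0(f_\one)=z^rf_t$. Since $y^0(0)=0$, Lemma~\ref{monotone}(1) gives $t\geq0$ or $t\leq0$. The converse is the Schur--Szeg\H{o} composition theorem \cite{RS}. Part (2) follows from Maclaurin's inequalities $|\mu_1|\geq|\mu_2|^{1/2}\geq|\mu_3|^{1/3}\geq\cdots$.
\end{proof}

We use two results of Borcea and Br\"and\'en. Suppose that a hyperbolicity preserver $T$ has rank at least three on $\RR_m[z]$. First, one of the two polynomials $T((z\pm w)^m)$ is \emph{stable}, that is, nonzero whenever $\Im z>0$ and $\Im w>0$ \cite{BB}. Second, let $M$ be the least integer with $T(z^M)\neq0$. If $\deg T(z^m)>\deg T(z^k)$ for all $k<m$, then $\deg T(z^k)-k$ is constant for $M\leq k\leq m$ \cite[Lemma 3]{BBmaj}.

\begin{lemma}\label{infrank}
Let $T$ be a hyperbolicity preserver of infinite rank, and let $M$ be as above.
\begin{enumerate}
\item The Fuchs index $r$ is finite, and $\deg T(z^k)=k+r$ for all $k\geq M$. Thus, if $r\geq0$, then $T$ is of type $(n,r)$ for all $n\geq\max(M,1)$.
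\item For all $k$ and all $\theta\in\RR$, the polynomial $w\mapsto T((z-w)^k)(\theta)$ is hyperbolic or zero.
\item If $r\geq0$, the ratios $\lambda_k/\lambda_{k+1}$, $k\geq M$, have a common sign $\sigma=\pm1$, and their absolute values are weakly increasing.
\item Suppose that $r\geq0$ and that $T$ has finite order. If $\deg Q_k=k+r$ for some $k\geq1$, then $0\leq\mu_1<1$ for all $n\geq\max(M,1)$. Otherwise $\lambda_k$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The degrees of the $T(z^m)$ are unbounded, so the second result quoted above applies to arbitrarily large $m$. Since $\sup_k(\deg Q_k-k)=\sup_k(\deg T(z^k)-k)$, we get (1). For large $k$, part (2) follows from stability and Hurwitz' theorem. For smaller $k$, differentiate with respect to $w$. Part (3) is Lemma~\ref{leading}(2) with $n=k+2$.

In (4) we have $\lambda_k=\sum_jc_j(k)_j$, where $c_j$ is the coefficient of $z^{j+r}$ in $Q_j$. This is a polynomial in $k$, so $\lambda_k/\lambda_{k+1}\to1$. By (3) the ratios lie in $(0,1]$, and if one of them equals $1$ then so do all later ones. In that case the polynomial is constant, that is, $c_j=0$ for all $j\geq1$.
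\end{proof}

An induction on $k$ in the identity $T((z-\theta)^k)=\sum_{j\leq k}(k)_jQ_j(z)(z-\theta)^{k-j}$ shows that, for any linear operator,
\begin{equation}\label{filtration}
(z-\theta)^k\mid T((z-\theta)^k)\ \text{ for all }k\quad\Longrightarrow\quad(z-\theta)^k\mid Q_k\ \text{ for all }k.
\end{equation}

We next extend the analysis of multiple zeros in \cite[Proposition 2.11]{Br} to infinite order. The new difficulty is that a multiple zero of $T(f)$ may come from a multiple zero of $f$ at a different point. We need \cite[Lemma 2.10]{Br}: if $p$ and $g$ are hyperbolic and $p(D)g\neq0$ has a zero of multiplicity $d\geq2$ at some point, then $g$ has a zero of multiplicity at least $d+\deg p$ there. We also use the classical theory of the Laguerre--P\'olya class, see \cite[Chapter VIII]{Levin}. A series $F(w)=\sum_k\gamma_kw^k/k!$ belongs to this class if and only if all the polynomials $\sum_k\binom mk\gamma_kw^k$ are hyperbolic or zero. In that case $F(D)$ preserves hyperbolicity, and
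$$
F(w)=cw^le^{\eta w-\gamma w^2}\prod_j(1-\beta_jw)e^{\beta_jw}
$$
with real parameters, $\gamma\geq0$ and $\sum\beta_j^2<\infty$.

\begin{proposition}\label{multiple}
Let $T$ be a hyperbolicity preserver of infinite rank with $r\geq0$, and suppose that $Q_0,\ldots,Q_n$ have no common real zero. Let $(v,f)$ be a hyperbolic solution of degree $n$. Then $v$ and $f$ are co-prime, and $v$ has simple zeros. Moreover, there is an involution $\theta\mapsto\theta^*$ of the set of multiple zeros of $f$ such that
$$
(z-\theta)^k\mid T((z-\theta^*)^k)\qquad\text{for all }k\geq0.
$$
If $\sigma=1$, the involution is the identity.
\end{proposition}
\begin{proof}
Let $Z$ be the set of multiple zeros of $T(f)=vf$. Fix $\theta\in Z$, of multiplicity $d=a_\theta+b_\theta$, and put $\ell(g)=T(g)(\theta)$. By Lemma~\ref{infrank}(2), the series $F(w)=\sum_k\ell(z^k)w^k/k!$ is in the Laguerre--P\'olya class. Let
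$$
h(s)=\ell(f(\cdot+s))=(F(D)f)(s).
$$
The translates of $f$ span $\RR_n[z]$, and $\ell$ is not zero on this space, so $h\neq0$. By Lemma~\ref{order} applied to $T(f(\cdot+s))(z)$, the polynomial $h$ has a zero of multiplicity $d'\geq d\geq2$ at $0$.

Suppose that $\gamma>0$ in the product for $F$. Then $e^{\eps D^2}h$ is hyperbolic for $0<\eps\leq\gamma$. But as $\eps\downarrow0$, the polynomial $\eps^{-d'/2}(e^{\eps D^2}h)(\sqrt\eps\,s)$ tends to a nonzero multiple of
$$
e^{D^2}s^{d'}=s^{d'}+d'(d'-1)s^{d'-2}+\cdots,
$$
which is not hyperbolic. Hence $\gamma=0$.

If $F=pF_1$, with $p$ a hyperbolic polynomial and $F_1$ in the Laguerre--P\'olya class, then $F_1(D)f$ has a zero of multiplicity at least $d+\deg p$ at $0$. So $\deg p\leq n$, and $F$ has finitely many zeros. Thus $F(w)=p(w)e^{\theta^*w}$ for some real $\theta^*$ and some hyperbolic $p$, say of degree $m_\theta$. Taking $F_1=e^{\theta^*w}$ gives
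\begin{equation}\label{gain}
b_{\theta^*}\geq a_\theta+b_\theta+m_\theta .
\end{equation}
In particular $\theta^*\in Z$.

Now $\ell(g)=(p(D)g)(\theta^*)$. For $k\geq m_\theta$, the polynomial $\ell((z-w)^k)$ therefore has a zero of multiplicity exactly $k-m_\theta$ at $w=\theta^*$. Apply Lemma~\ref{order} to $T((z-w)^k)$, this time with $w$ as the distinguished variable. This is allowed by Lemma~\ref{infrank}(2), and it gives
$$
(z-\theta)^{k-m_\theta}\mid T((z-\theta^*)^k).
$$
For large $k$, this means that $\theta$ is the $\lceil(k+r)/2\rceil$th zero of $T((z-\theta^*)^k)$, for every $\theta\in Z$. By Lemma~\ref{monotone}(1), $\theta$ is a monotone function of $\theta^*$, increasing if $\sigma=1$ and decreasing if $\sigma=-1$. So $\theta\mapsto\theta^*$ is a monotone bijection of the finite set $Z$. It is the identity if $\sigma=1$, and the order-reversing involution if $\sigma=-1$. Summing \eqref{gain} over $Z$, we find that $a_\theta=m_\theta=0$ for all $\theta\in Z$. All assertions follow.
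\end{proof}

\section{Counting Solutions}\label{sec:count}
Let $T$ be of type $(n,r)$, and write the remainder of $T(f_x)$ modulo $f_x$ as
$$
R_1(x)z^{n-1}+\cdots+R_n(x).
$$
The map $x\mapsto f_x$ has $n!/\prod_\theta b_\theta!$ points over $f$, and has local degree $\prod_\theta b_\theta!$ at each of them. So an isolated solution of multiplicity $m$ gives $n!/\prod_\theta b_\theta!$ zeros of the system $R_1=\cdots=R_n=0$, each of multiplicity $m\prod_\theta b_\theta!$.

The next lemma is a form of Heine's count. Part (1) is in \cite{Sh} for non-degenerate differential operators, and our proof of it is the B\'ezout argument that Masoero and Shapiro \cite{MS} use for a second order equation.

\begin{lemma}\label{heine}
Let $q\in\RR[z]$ and $\rho\geq0$, and suppose that
$$
T(z^k)-qz^k=\kappa_kz^{k+\rho}+\text{terms of lower degree},\qquad 0\leq k\leq n.
$$
\begin{enumerate}
\item If $\kappa_k\neq\kappa_n$ for all $k<n$, then there are finitely many solutions, of total multiplicity $\binom{n+\rho}{n}$.
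\item If $\kappa_k=\kappa_n$ for some $k<n$ and there are finitely many solutions, then their total multiplicity is less than $\binom{n+\rho}{n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $T$ by $T-q$ does not change the $R_j$. Let $S_0(z^k)=\kappa_kz^{k+\rho}$. Since $f_x$ is homogeneous in $(z,x)$, division by $f_x$ respects the grading. Thus $\deg R_j\leq\rho+j$, and the homogeneous parts of degree $\rho+j$ vanish simultaneously at $x$ if and only if $f_x\mid S_0(f_x)$. The quotient has degree at most $\rho$ and is divisible by $z^\rho$, so it must be $\kappa_nz^\rho$. This is possible with $f_x\neq z^n$ exactly when $\kappa_k=\kappa_n$ for some $k<n$.

In case (1), the system homogenized to the degrees $\rho+1,\ldots,\rho+n$ has no zero at infinity. By B\'ezout's theorem it has $\prod_j(\rho+j)=n!\binom{n+\rho}{n}$ zeros, counted with multiplicity.

In case (2) there is a zero at infinity. The pairs consisting of a system of these degrees and one of its zeros form a vector bundle over projective space, and hence an irreducible variety. So the zero at infinity is a limit of zeros of generic systems converging to ours. An affine zero of multiplicity $m$ attracts $m$ of their $\prod_j(\rho+j)$ zeros. Hence the affine zeros have total multiplicity less than $\prod_j(\rho+j)$.
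\end{proof}

\begin{proposition}\label{local}
The multiplicity of an isolated hyperbolic solution is at least the number of its zero patterns.
\end{proposition}
\begin{proof}
Let the solution be $(v,f_{x^0})$. For each zero $\theta$ of $f_{x^0}$, put
$$
f_{\theta,x}=\prod_{i:\,x_i^0=\theta}(z-x_i),
$$
and write the remainder of $T(f_x)$ modulo $f_{\theta,x}$ as $\sum_{j=1}^{b_\theta}R_{\theta,j}(x)(z-\theta)^{b_\theta-j}$. Near $x^0$ the factors $f_{\theta,x}$ are pairwise co-prime. By the Chinese remainder theorem, the $n$ functions $R_{\theta,j}$ are obtained from $R_1,\ldots,R_n$ by an invertible matrix depending holomorphically on $x$.

By Lemma~\ref{order}, the polynomial $T(f_x)(z)$ vanishes to order $a_\theta+b_\theta$ at $(z,x)=(\theta,x^0)$. The divisor $f_{\theta,x}$ is homogeneous in the variables $z-\theta$ and $x-x^0$, so the remainder vanishes to at least the same order. Thus $R_{\theta,j}$ vanishes to order at least $a_\theta+j$ at $x^0$.

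The multiplicity of an isolated common zero of $n$ polynomials in $n$ variables is at least the product of their orders of vanishing \cite[Corollary 12.4]{Fulton}. The multiplicity of $x^0$ is therefore at least $\prod_\theta(a_\theta+b_\theta)!/a_\theta!$. Dividing by $\prod_\theta b_\theta!$ gives \eqref{numpat}.
\end{proof}

\begin{corollary}\label{squeeze}
Suppose that there are finitely many solutions, of total multiplicity $m$, and that at least $m$ patterns occur. Then exactly $m$ patterns occur, each for exactly one solution. Every solution is hyperbolic, and its multiplicity is the number of its patterns.
\end{corollary}
\begin{proof}
There are at least $m$ pairs consisting of a hyperbolic solution and one of its patterns. By Proposition~\ref{local}, the number of such pairs is at most the total multiplicity of the hyperbolic solutions, which is at most $m$. So equality holds throughout.
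\end{proof}

\section{The Degree of a Zero Pattern}\label{sec:degree}
Let $T$ be of type $(n,r)$, and let $B=\{j_1<\cdots<j_n\}\subseteq[N]$. Define continuous maps $\RR^n\to\RR^n$ by
$$
\phi_B(x)=(y_{j_1}(x),\ldots,y_{j_n}(x)),\qquad\psi_B(x)=(y^0_{j_1}(x),\ldots,y^0_{j_n}(x)).
$$
The fixed points of $\phi_B$ are exactly the vectors of ordered zeros of the Stieltjes polynomials with pattern $B$.

We begin with operators that miss a pattern. They all preserve hyperbolicity in every degree in which $T$ does, and they have the same leading coefficients as $T$.

\begin{lemma}\label{missing}
\begin{enumerate}
\item Suppose that $N\in B$, and that either $\mu_1=1$, or $\mu_1>1$ and $1\notin B$. Then $B$ does not occur for the operator $f\mapsto T_0(f)(z-1)$. The same holds with the indices $1$ and $N$ interchanged, for the operator $f\mapsto T_0(f)(z+1)$.
\item If $\nu(B)=2$ and $\mu_2\geq1$, then $B$ does not occur for $(1-D^2)T_0$.
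\end{enumerate}
\end{lemma}
\begin{proof}
(1) The second assertion follows from the first by the reflection $z\mapsto-z$. Suppose that $x=\psi_B(x)+\one$. We claim that $x\geq0$. If not, let $x_1,\ldots,x_k$ be the negative coordinates, and put $x'=(x_1,\ldots,x_k,0,\ldots,0)$. By monotonicity,
$$
y^0(x')\leq0\qquad\text{and}\qquad\psi_B(x')\leq x-\one .
$$
If $1\notin B$, then $y^0_{k+1}(x')\leq\psi_B(x')_k<0$. This is impossible, because $T_0(f_{x'})$ has at most $k$ nonzero zeros by \eqref{Tzero}. If $\mu_1=1$, then
$$
e_1(x')=\sum_{j=1}^Ny_j^0(x')\leq\sum_{i=1}^k\psi_B(x')_i\leq e_1(x')-k,
$$
which is also impossible. This proves the claim. Since $N\in B$, we now get the contradiction
$$
x_n-1=y_N^0(x)\geq y_N^0(0,\ldots,0,x_n)=\mu_1x_n\geq x_n .
$$

(2) Here $n\geq2$. The polynomial \eqref{Tzero} is homogeneous in $(z,x)$, monic in $z$, and has only real zeros in $z$ for real $x$. By G\aa rding's theorem \cite{Garding}, its largest zero $y_N^0$ is a convex function of $x$. (Convexity of this kind is also the basis of \cite{BBmaj}.) Hence
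$$
\omega(x)=y_N^0(x)-y_1^0(x)=y_N^0(x)+y_N^0(-x)
$$
is convex, even and symmetric. Let $x$ be weakly increasing, and put $h=(x_n-x_1)/2$. The average of $x$ and $(-x_n,-x_2,\ldots,-x_{n-1},-x_1)$ is $(-h,0,\ldots,0,h)$. Therefore
$$
\omega(x)\geq\omega(-h,0,\ldots,0,h)=2h\sqrt{\mu_2}\geq x_n-x_1 .
$$
Let $g=T_0(f_x)$. Then $g''/g=2\sum_{i<j}(z-y_i^0)^{-1}(z-y_j^0)^{-1}$ tends to $+\infty$ as $z\downarrow y_N^0$, and to $0$ as $z\to\infty$. So $g-g''$ has a zero greater than $y_N^0$, and likewise a zero less than $y_1^0$. Its extreme zeros are thus more than $x_n-x_1$ apart, and they cannot both be zeros of $f_x$.
\end{proof}

\begin{proposition}\label{degree}
Let $\nu=\nu(B)$, and suppose that $\mu_j\neq1$ for $1\leq j\leq\nu$. Then the fixed points of $\phi_B$ form a bounded set, and the Brouwer degree of $\id-\phi_B$ at $0$, on a sufficiently large ball, is
$$
\delta(B)=\begin{cases}
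1&\text{if }\mu_j<1\text{ for }1\leq j\leq\nu,\\
-1&\text{if }\nu=2\text{ and }\mu_2<1<\mu_1,\\
0&\text{if }\nu\geq1\text{ and }\mu_\nu>1.
\end{cases}
$$
\end{proposition}
\begin{proof}
We first show that $0$ is the only fixed point of $\psi_B$. Let $x\neq0$ be fixed. As in the proof of Lemma~\ref{heine}, we have $T_0(f_x)=z^rf_x$, that is, $\mu_je_j(x)=e_j(x)$ for all $j$. All zeros of the Van Vleck polynomial $z^r$ are $0$. So $x_n>0$ forces $N\in B$, and $x_1<0$ forces $1\in B$. In particular $\nu\geq1$. If $\nu=1$, the nonzero coordinates of $x$ have the same sign, so $e_1(x)\neq0$ and $\mu_1=1$. If $\nu=2$, then $e_1(x)^2-2e_2(x)>0$ shows that $\mu_1=1$ or $\mu_2=1$. Both conclusions contradict the hypothesis.

As $\eps\downarrow0$, the maps $\eps\phi_B(x/\eps)$ converge to $\psi_B(x)$ uniformly on the unit sphere. Hence the fixed points of $\phi_B$ are bounded, and $\delta(B)$ is the degree of $\id-\psi_B$ on the unit ball. The map $\psi_B$ depends only on $B$ and the vector $t$ of Lemma~\ref{leading}, and continuously on $t$. So $\delta(B)$ is constant along any path of such vectors on which $\mu_j\neq1$ for $1\leq j\leq\nu$.

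In the first case use the path $st$, $0\leq s\leq1$. It replaces $\mu_j$ by $s^j\mu_j$, and $\psi_B=0$ when $s=0$. So $\delta(B)=1$.

In the second case $t\geq0$, and we may assume that $t_1$ is the largest coordinate. Move $t$ along the segment to $(e_1(t),0,\ldots,0)$. Then $\mu_1$ is constant and $\sum t_i^2$ does not decrease, so $\mu_2$ stays below $1$. At the endpoint,
$$
T_0(f_x)=z^{N-1}(z-\mu_1e_1(x)).
$$
Since $1,N\in B$, the vector $\psi_B(x)$ is then a rearrangement of $A(x)=(\mu_1e_1(x),0,\ldots,0)$. A fixed point of a convex combination of $\psi_B$ and $A$ satisfies $e_1(x)=\mu_1e_1(x)$. So $e_1(x)=0$, and then $x=0$. Therefore $\delta(B)$ is the sign of $\det(\id-A)=1-\mu_1$, which is $-1$.

In the third case Lemma~\ref{missing} provides an operator with the same $\psi_B$ whose map $\phi_B$ has no fixed point. Hence $\delta(B)=0$.
\end{proof}

\section{Proofs of the Main Results}
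\begin{proof}[Proof of Theorem~\ref{forced}]
In cases (1)--(3) we have $\delta(B)\neq0$ by Proposition~\ref{degree}, so $\phi_B$ has a fixed point. In the remaining cases either $\nu(B)=1$ and $\mu_1\geq1$, or $\nu(B)=2$ and $\mu_1=1$, or $\nu(B)=2$ and $\mu_2\geq1$. These are covered by Lemma~\ref{missing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dominant}]
By Lemma~\ref{leading}(2), $\lambda_k\neq\lambda_n$ for all $k<n$. By Lemma~\ref{heine} with $q=0$, the solutions have total multiplicity $\binom{n+r}{n}$. All $\binom{n+r}{n}$ patterns occur by Theorem~\ref{forced}, so Corollary~\ref{squeeze} applies. If $(v,f_1)$ and $(v,f_2)$ were distinct solutions, then $g=f_1-f_2$ would have degree $k<n$ and satisfy $T(g)=vg$. Comparing leading coefficients would give $\lambda_k=\lambda_n$. This proves (1) and (2).

In (3), each $\phi_B$ maps $I^n$ into itself. By Brouwer's theorem, its unique fixed point lies in $I^n$, and then all zeros of $vf=T(f)$ lie in $I$. Part (4) holds because $\phi_B$ is a contraction with constant $|\mu_1|$, by Lemma~\ref{monotone}(2).
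\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis implies that $T$ is not zero on $\RR_n[z]$, so $T$ is of type $(n,r)$ by Lemma~\ref{infrank}. Theorem~\ref{dominant} shows that (a) implies (b) and that $v$ determines $f$. The remaining statements about the solutions follow from Proposition~\ref{multiple} and \eqref{filtration}. None of this uses $r\geq1$. Clearly (b) implies (c).

Assume (c) and $r\geq1$. By Proposition~\ref{multiple} each hyperbolic solution has only one pattern, so there are at least $\binom{n+r}{n}$ solutions. By Lemma~\ref{heine} and Corollary~\ref{squeeze},
\begin{equation}\label{nonres}
\mu_j\neq1\qquad\text{for all }j\geq1,
\end{equation}
statement (b) holds, and all solutions have multiplicity one. If $|\mu_1|\leq1$, then (a) follows from \eqref{nonres} and $\mu_2\leq\mu_1^2$. It also holds if $n=1$ and $\mu_1<0$. So we may assume that either $\mu_1>1$, or $\mu_1<-1$ and $n\geq2$.

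\smallskip
\emph{Step 1: multiple zeros occur at one point at most.}
Let $\Theta$ be the set of all multiple zeros of Stieltjes polynomials of degree $n$, and suppose that $|\Theta|\geq2$. By Proposition~\ref{multiple} there are distinct $\theta_1,\theta_2\in\Theta$ which are either both fixed or interchanged by $\theta\mapsto\theta^*$. Put $U=T$ in the first case, and $U(g)=T(g(\theta_1+\theta_2-z))$ in the second. Then
$$
(z-\theta_i)^k\mid U((z-\theta_i)^k)\qquad\text{for all $k$ and for }i=1,2.
$$
By \eqref{filtration}, the coefficient of $D^k$ in $U$ is divisible by $(z-\theta_1)^k(z-\theta_2)^k$. It has degree at most $k+r$, so it vanishes for $k>r$. Thus $U$ is a preserver of finite order, and Lemma~\ref{infrank}(4) gives $|\mu_1|\leq1$, a contradiction.

After a translation we may therefore assume that either $\Theta=\emptyset$, or $\Theta=\{0\}$ and $z^k\mid T(z^k)$ for all $k$.

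\smallskip
\emph{Step 2: choice of a pattern.}
We find a pattern $B$ whose Stieltjes polynomial has simple zeros, with $\nu(B)=1$ if $\mu_1>1$ and $\nu(B)=2$ if $\mu_1<-1$. If $\Theta=\emptyset$, any of the patterns named below will do. Assume that $\Theta=\{0\}$. For a solution $(v,f_x)$, let $p_+$ and $p_-$ be the numbers of positive and negative coordinates of $x$.

Let $\mu_1>1$. The patterns $\{1,\ldots,n\}$ and $\{r+1,\ldots,N\}$ both have $\nu=1$. Suppose that the solution with the first pattern has $f_x(0)=0$. Then all zeros of $v$ are positive, so $T(f_x)$ has $p_++r$ positive zeros. Raise the negative coordinates of $x$ to $0$, and then lower the positive ones to $0$, one at a time. By Lemma~\ref{monotone}(1) and (3), $T(z^n)$ has at least $r$ positive zeros. In the same way, if the Stieltjes polynomial with the second pattern vanishes at $0$, then $T(z^n)$ has at least $r$ negative zeros. But $z^n\mid T(z^n)$, so $T(z^n)$ has at most $r$ nonzero zeros. As $r\geq1$, one of the two Stieltjes polynomials does not vanish at $0$, and its zeros are simple.

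Let $\mu_1<-1$. Put $k=\lfloor n/2\rfloor$ and $B=[N]\setminus\{k+1,\ldots,k+r\}$, so that $\nu(B)=2$. Suppose that $0$ is a multiple zero of the Stieltjes polynomial $f_x$ with this pattern. Then $p_++p_-\leq n-2$. The zeros of $v$ are consecutive zeros of $vf_x$ and are nonzero, so they all have the same sign. If they are negative, then $p_-\geq k$ and $T(f_x)$ has $p_-+r$ negative zeros. Raising the negative coordinates of $x$ to $0$ does not decrease this number, by Lemma~\ref{monotone}(1). The resulting polynomial is divisible by $z^{n-p_+}$, and so is its image, which thus has at most $p_++r$ nonzero zeros. Hence $p_+\geq p_-\geq k$. If the zeros of $v$ are positive, the symmetric argument gives $p_-\geq p_+\geq n-k\geq k$. In both cases $p_++p_-\geq2k\geq n-1$, a contradiction.

\smallskip
\emph{Step 3: the degree of this pattern.}
The map $\phi_B$ has exactly one fixed point $x^0$. By Step 2 and Proposition~\ref{multiple}, $T(f_{x^0})$ has simple zeros, so the functions $y_j$ are analytic near $x^0$. The solution has multiplicity one, so $(R_1,\ldots,R_n)$ has a nonsingular Jacobian at $x^0$. Moreover,
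$$
\sum_{l=1}^nR_l(x)x_i^{n-l}=T(f_x)(x_i)=\big(x_i-y_{j_i}(x)\big)\prod_{j\neq j_i}\big(x_i-y_j(x)\big).
$$
At $x^0$ the Vandermonde matrix on the left is invertible, and the product on the right is nonzero. Hence $\id-\phi_B$ has a nonsingular Jacobian at $x^0$, and $\delta(B)=\pm1$.

By \eqref{nonres}, Proposition~\ref{degree} applies. If $\mu_1>1$, it gives $\delta(B)=0$, a contradiction. So $\mu_1<-1$, and then it gives $\mu_2<1$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
A hyperbolic polynomial of degree less than $n$ is a limit of hyperbolic polynomials of degree $n$. So $T$ is of type $(k,r)$ for $1\leq k\leq n$, and $Q_0$ is monic and hyperbolic of degree $r$.

\smallskip
\emph{Step 1: $\deg Q_k\leq r$ for $k\leq n$.}
The polynomial
$$
G(z,w,\eps)=T_\eps((z-w)^n)=\sum_{k=0}^n(n)_k\,\eps^{k+r}Q_k(z/\eps)(z-w)^{n-k}
$$
is hyperbolic in $z$ for all real $w$ and $\eps$, and $G(z,1,0)=z^r(z-1)^n$. By Lemma~\ref{order} it vanishes to order $n$ at $(1,1,0)$. Setting $z=1$, we see that $\eps^k$ divides $\eps^{k+r}Q_k(1/\eps)$, as claimed.

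\smallskip
\emph{Step 2: the number of solutions.}
We use Lemma~\ref{heine} with $q=Q_0$. If $\alpha\neq0$, Step 1 gives $\rho=r-1$ and $\kappa_k=\alpha k$. If $\alpha=0$, it gives $\rho=r-2$ and
$$
\kappa_k=-\beta k-\gamma k(k-1).
$$
Here $-\beta$ is the coefficient of $z^{r-1}$ in $Q_1$, and $-\gamma$ is the coefficient of $z^r$ in $Q_2$; we put $\gamma=0$ if $n=1$. We claim that $\beta,\gamma\geq0$ and that they are not both zero.

By \eqref{pick} in degree one,
$$
z+\frac{Q_1}{Q_0}=\frac{T(z)}{T(1)}=z-\sum_j\frac{c_j}{z-p_j}.
$$
So $\beta=\sum_jc_j\geq0$, with equality only if $Q_1=0$. If $n\geq2$, then $L^{-r}T((z-L)^2)(L+u)$ tends to $u^2-2\gamma$ as $L\to\infty$. The limit is hyperbolic, so $\gamma\geq0$.

Suppose that $Q_1=0$, and let $k\geq2$ be least with $Q_k\neq0$. By hypothesis $k\leq n$. Put $h=-k!\,Q_k/Q_0$. This rational function is bounded at infinity and has only real poles, and
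$$
T((z-w)^k)=Q_0(z)\big((z-w)^k-h(z)\big).
$$
For $\Im z>0$, none of the $k$ roots $w$ of $(z-w)^k=h(z)$ is real. They lie in the upper half-plane when $\Im z$ is large, and hence for all such $z$. Their sum is $kz$, so $0<\Im w<k\Im z$. It follows that the imaginary parts of all $k$th roots of $h(z)$ tend to $0$ as $\Im z\downarrow0$. Approaching a pole along a generic ray would contradict this, so $h$ has no poles. Thus $h$ is a nonzero constant whose $k$th roots are all real. So $k=2$ and $\gamma=h/2>0$, which proves the claim.

In all cases $\kappa_k\neq\kappa_n$ for $k<n$, and in particular $\kappa_n\neq\kappa_0=0$. If $\rho<0$, then $T(f)-Q_0f$ is nonzero and of degree less than $n$ for every $f$ of degree $n$. There are then no solutions, and no pattern satisfies the stated condition. If $\rho\geq0$, the solutions have total multiplicity $\binom{n+\rho}{n}$, which is the number of patterns listed in the theorem. By Corollary~\ref{squeeze} it remains to show that these patterns occur.

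\smallskip
\emph{Step 3: existence.}
For $\alpha=0$ this is Theorem~\ref{forced}(1). By the reflection $z\mapsto-z$, we may therefore assume that $\alpha>0$ and $1\notin B$. Then $i+1\leq j_i\leq r+i$ for all $i$. For large $L$ put
$$
x^-=-L(n,\ldots,2,1),\qquad x^+=L(1,2,\ldots,n).
$$
Since $T_0$ is multiplication by $z^r$, as $L\to\infty$ we have
$$
y(x^-)/L\to(-n,\ldots,-1,0,\ldots,0),\qquad y(x^+)/L\to(0,\ldots,0,1,\ldots,n).
$$
The first limit gives $\phi_B(x^-)\geq x^-$. For $f=f_{x^+}$ and $1\leq i\leq n$, the polynomial $f(iL+u)/f'(iL)$ tends to $u$. By Step 1,
$$
\frac{T(f)(iL+u)}{(iL)^rf'(iL)}\longrightarrow u+\alpha .
$$
Hence $y_{r+i}(x^+)=iL-\alpha+o(1)$, and $\phi_B(x^+)\leq x^+$. Since $\mu_1=1$, the map $\phi_B$ is order-preserving, so it maps the box $\{x:x^-\leq x\leq x^+\}$ into itself. Brouwer's theorem provides a fixed point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
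The operator $T$ is not zero on $\RR_n[z]$. Its kernel is finite-dimensional, so it has infinite rank and is of type $(n,r)$. By Lemma~\ref{infrank}(4), either $0\leq\mu_1<1$ and Theorem~\ref{dominant} applies, or $\lambda_k$ is constant and Theorem~\ref{constant} applies to $T/\lambda_0$. The last assertion follows from Proposition~\ref{multiple}.
\end{proof}

\section{Open Questions and Further Directions}
When condition (a) fails and the leading coefficients are not constant, we know which patterns must occur, but we have not described all solutions. Theorem~\ref{forced} treats one pattern at a time. It would be interesting to know whether, for given leading coefficients, a single operator can miss all the patterns that are not forced.

A preserver of finite rank is of type $(n,r)$ for only finitely many $n$. In the other degrees the degree of $v$ need not be determined by that of $f$. It seems natural to regard $v$ and $f$ as binary forms in that situation, and to look for a Heine--Stieltjes theorem with cyclic zero patterns on the real projective line.

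\end{document}
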